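\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{An elementary approach to the codegree threshold of the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\ex}{\mathrm{ex}}
\def\qed{\hfill $\Box$}

\begin{document}
\maketitle

\begin{abstract}
Keevash used hypergraph regularity to prove that, for large $n$, the only
Fano-free $3$-graph on $n$ vertices in which every pair lies in at least
$n/2$ edges is the balanced complete bipartite $3$-graph, with $n$ even.
We give a one-page proof from first principles, valid for $n \ge 300000$.
Its key step is to choose $28$ vertices so that the neighbourhoods of their
pairs have the smallest possible union. The same idea gives a short proof
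that the codegree threshold of every projective plane $PG_2(q)$ is at most
$n/2$ for large $n$, together with a stability theorem with linear error term.
\end{abstract}

\section{Introduction}

The Tur\'an problem for a $k$-graph $F$ is to find the largest number
$\ex(n,F)$ of edges in an $F$-free $k$-graph on $n$ vertices. Once $k \ge 3$
it has been solved for only a few $F$. A natural variant measures a $k$-graph
$H$ by its minimum codegree $\delta_{k-1}(H)$, the least number of edges
containing a set of $k-1$ vertices. The {\em codegree threshold}
$\ex_{k-1}(n,F)$ is the maximum of $\delta_{k-1}(H)$ over $F$-free
$k$-graphs $H$ on $n$ vertices; see Mubayi and Zhao \cite{MZ} for the
general theory.

Both problems have been solved for the Fano plane $PG_2(2)$, the unique
$3$-graph on $7$ vertices in which each pair lies in exactly one edge.
The Fano plane is not bipartite,\footnote{A set of vertices is
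{\em independent} if it contains no edge, and a hypergraph is {\em bipartite}
if its vertex set splits into two independent sets. The {\em balanced complete
bipartite} $3$-graph has parts of sizes $\lfloor n/2 \rfloor$ and
$\lceil n/2 \rceil$, and its edges are all the triples meeting both.}
so it does not occur in the balanced complete bipartite $3$-graph.
De Caen and F\"uredi \cite{DF} showed that this construction has
asymptotically the most edges. The exact result is due to F\"uredi and
Simonovits \cite{FS} and Keevash and Sudakov \cite{KS} for large $n$, and to
Bellmann and Reiher \cite{BR} for all $n \ge 7$. The same construction has
minimum codegree $\lfloor n/2 \rfloor$. Mubayi \cite{M} proved that this too
is asymptotically optimal, and conjectured that it is exactly optimal for
large $n$. Keevash \cite[Theorem 1.1]{K} proved the conjecture and determined
when minimum codegree $n/2$ is attained. Our purpose is to give a simple proof
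of his theorem, which we state with an explicit bound in place of
`$n$ sufficiently large'.

\begin{theo} \label{fano}
Suppose $n \ge 300000$ and $H$ is a Fano-free $3$-graph on $n$ vertices with
$\delta_2(H) \ge n/2$. Then $n$ is even and $H$ is the balanced complete
bipartite $3$-graph. In particular,
$\ex_2(n,PG_2(2)) = \lfloor n/2 \rfloor$ for all $n \ge 300000$.
\end{theo}

The proof in \cite{K} finds a large sparse set by hypergraph regularity and a
quasirandom counting lemma, deduces that $H$ is nearly bipartite, and then
eliminates the imperfections. The simplest earlier proof of Mubayi's
conjecture that we know is that of DeBiasio and Jiang \cite{DJ}. They find a
cyclic configuration, called a ring, by applying a theorem of Chv\'atal and
Szemer\'edi \cite{CS} on short directed cycles to an auxiliary digraph. They
then blow up the ring using codegree supersaturation, and average over its
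vertices. Their theorem gives the value of the threshold, but does not
describe the case of equality. Our proof needs none of these tools and quotes
no other result. It obtains the threshold and the case of equality from a
single inequality.

The method extends to the projective plane $PG_2(q)$ over any finite field,
viewed as a $(q+1)$-graph whose edges are the lines.

\begin{theo} \label{planes}
Suppose $q$ is a prime power, $b = \binom{q^2}{q}$, and $n$ is sufficiently
large in terms of $q$. Let $t \ge 0$ be real, and let $H$ be a $PG_2(q)$-free
$(q+1)$-graph on $n$ vertices with $\delta_q(H) \ge n/2-t$. Then $H$ can be
made bipartite by deleting at most $b(b+1)t$ vertices.
\end{theo}

When $t=0$ this says that $H$ is bipartite. The neighbourhood of a $q$-set in
the larger part lies in the smaller part, so both parts have size $n/2$ and
$\delta_q(H)=n/2$. We thus recover \cite[Theorem 6.4]{K} and the bound
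$\ex_q(n,PG_2(q)) \le n/2$; the possibility of a simple proof of this bound
was raised in \cite[Section 5]{DJ}. When $q=2$ and $t=\theta n$ we obtain a
stronger form of the stability theorem \cite[Theorem 4.2]{K}.

The main idea is to consider, for a set $Z$ of vertices, the union $\Gamma(Z)$
of the neighbourhoods of the pairs in $Z$, and to minimise its size over all
$Z$ of a fixed constant size. This extremal choice does the job of the rings
in \cite{DJ}: where a ring passes from pairs to their neighbours repeatedly
until it closes up, we take just one step, starting from a minimum. It produces
four vertices whose six pairs have exactly the same neighbourhood, and the
structure of $H$ follows at once. The other ingredients are known. The counting
is that of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and Erd\H{o}s \cite{E}.
We find Fano planes either from an octahedron and one further vertex, as in
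\cite{M,KZ,K,DJ}, or from an edge and four further vertices, as in \cite{DF,K}.

Section 2 contains the whole proof of Theorem \ref{fano}. We prove Theorem
\ref{planes} in Section 3, and mention some open problems in Section 4.

\medskip

\nib{Notation.}
Throughout, $H$ is a $(q+1)$-graph on a set $V$ of $n$ vertices, with $q=2$ in
Section 2. The neighbourhood $N(Q)$ of a $q$-set $Q$ is the set of
$v \in V \sm Q$ for which $Q \cup \{v\}$ is an edge. For $X \sub V$ we write
$\binom{X}{q}$ for the family of $q$-subsets of $X$, and put
$$\Gamma(X) = \bigcup_{Q \in \binom{X}{q}} N(Q).$$
Thus $X \sub Z$ implies $\Gamma(X) \sub \Gamma(Z)$. A tuple $(X_0,\ldots,X_q)$
of pairwise disjoint sets of vertices is {\em complete} if every choice of one
vertex from each set gives an edge of $H$.

\section{The Fano plane}

In this section $H$ is a $3$-graph as in Theorem \ref{fano}. We first use
double counting to pass from any set of $28$ vertices to another, and then
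apply this step to a set for which $|\Gamma|$ is smallest.

\subsection{Finding a complete triple}

\begin{lemma} \label{step}
For every set $Z$ of $28$ vertices there is a complete triple $(X,Y,Z')$ with
$X,Y \sub Z$, $|X|=4$, $|Y|=2$ and $|Z'|=28$.
\end{lemma}

\nib{Proof.}
We use the following fact twice: if $m$ subsets of a non-empty finite set $U$
have total size at least $r|U|$, then some $r$ of them have at least
$|U|/\binom{m}{r}$ elements in common. Indeed, if $u$ lies in $d(u)$ of the
subsets, then the sizes of the $\binom{m}{r}$ intersections sum to
$$\sum_{u \in U} \binom{d(u)}{r} \ge \sum_{u \in U} (d(u)-r+1) \ge |U|.$$

Fix $P \sub Z$ with $|P|=24$. For each of the four vertices $y \in Z \sm P$,
the set $\{(x,v) \in P \times V: v \in N(xy)\}$ contains at least half of
$P \times V$. By the fact with $m=4$ and $r=2$, two of these sets share at
least $24n/6$ elements. In other words, there is a pair
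$Y=\{y,y'\} \sub Z \sm P$ with
$$\sum_{x \in P} |N(xy) \cap N(xy')| \ge 4n.$$
By the fact with $m=24$ and $r=4$, there is a $4$-set $X \sub P$ such that the
sets $N(xy) \cap N(xy')$, $x \in X$, share at least
$n/\binom{24}{4} = n/10626 \ge 28$ vertices. None of these common vertices
lies in $X \cup Y$, and we let $Z'$ be any $28$ of them. \qed

\subsection{The exact result}

\nib{Proof of Theorem \ref{fano}.}
Choose a set $Z$ of $28$ vertices with $|\Gamma(Z)|$ as small as possible, and
take $(X,Y,Z')$ from Lemma \ref{step}. No vertex $v$ lies in all three of
$\Gamma(X)$, $\Gamma(Y)$ and $\Gamma(Z')$. Otherwise we would have edges
$vxx'$, $vyy'$, $vzz'$ with $x,x' \in X$, $y,y' \in Y$, $z,z' \in Z'$, and
these form a Fano plane with the edges $xyz'$, $xy'z$, $x'yz$, $x'y'z'$.
Therefore
\begin{align*}
|\Gamma(X)| + |\Gamma(Y)|
& = |\Gamma(X) \cup \Gamma(Y)| + |\Gamma(X) \cap \Gamma(Y)| \\
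& \le |\Gamma(Z)| + \big(n - |\Gamma(Z')|\big) \le n,
\end{align*}
where the last inequality holds by the choice of $Z$. Each of $\Gamma(X)$ and
$\Gamma(Y)$ contains the neighbourhood of a pair, so has size at least $n/2$.
Hence $A = \Gamma(X)$ has size exactly $n/2$. In particular $n$ is even, and
every pair in $X$ has neighbourhood equal to $A$.

Now observe that if all pairs in a $4$-set $\{x_1,x_2,x_3,x_4\}$ have the same
neighbourhood, then that neighbourhood is independent. Indeed, it contains no
$x_i$, so an edge $abc$ inside it would give the Fano plane
$$abc, \quad ax_1x_2, \quad ax_3x_4, \quad bx_1x_3, \quad bx_2x_4,
\quad cx_1x_4, \quad cx_2x_3.$$
Thus $A$ is independent. The neighbourhood of any pair in $A$ therefore lies
in $B = V \sm A$, and equals $B$ because $|B|=n/2$. Applying the observation
to four vertices of $A$ shows that $B$ is independent, and so, in the same
way, every pair in $B$ has neighbourhood $A$. Hence $H$ is the complete
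bipartite $3$-graph with parts $A$ and $B$. \qed

\section{General projective planes}

Here we prove Theorem \ref{planes}. The first subsection adapts the
ingredients used above to an arbitrary prime power $q$. The second makes the
extremal choice, now comparing sets of $q$ different sizes, and the third
deduces the structure of $H$.

\subsection{Preliminaries}

Write $\Lambda(X) = \bigcap_{Q \in \binom{X}{q}} N(Q)$. Both ways of finding a
Fano plane have analogues for $PG_2(q)$, which were used in \cite{KZ} and
\cite{K} respectively.

\begin{lemma} \label{embed}
Suppose $H$ is $PG_2(q)$-free.
\begin{itemize}
\item[(i)] If $(X_0,\ldots,X_q)$ is complete then
$\Gamma(X_0) \cap \cdots \cap \Gamma(X_q) = \emptyset$.
\item[(ii)] If $|X|=q^2$ then $\Lambda(X)$ is independent.
\end{itemize}
\end{lemma}

\nib{Proof.}
(i) Suppose $v \in N(Q_j)$ with $Q_j \in \binom{X_j}{q}$ for $0 \le j \le q$.
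Let $\ell_0,\ldots,\ell_q$ be the lines through a point $p$ of $PG_2(q)$.
Map $p$ to $v$, and map each $\ell_j \sm \{p\}$ bijectively to $Q_j$. Every
other line has one point in each $\ell_j \sm \{p\}$, so this embeds $PG_2(q)$
in $H$, a contradiction.

(ii) Suppose $e \sub \Lambda(X)$ is an edge; it is then disjoint from $X$.
Map a line $\ell$ bijectively to $e$, and the remaining $q^2$ points
bijectively to $X$. Every other line has one point on $\ell$ and $q$ points
off it, so again we have embedded $PG_2(q)$. \qed

\medskip

In place of the explicit count in Lemma \ref{step} we use a classical theorem
of Erd\H{o}s \cite{E}: for all integers $q \ge 2$, $k \ge 1$ and every
$\alpha>0$, if $K$ is sufficiently large then every $q$-graph with $K$ vertices
and at least $\alpha\binom{K}{q}$ edges contains a complete $q$-partite
$q$-graph with all parts of size $k$. Let $K(k) \ge qk$ be such a value of $K$
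for $\alpha=1/6$.

\begin{lemma} \label{qstep}
Suppose $n$ is sufficiently large in terms of $q$, $k$ and $m$, and
$\delta_q(H) \ge n/3$. Then for every set $Z$ of $K(k)$ vertices there is a
complete tuple $(X_0,\ldots,X_q)$ in which $|X_0|=m$ and $X_1,\ldots,X_q$ are
$k$-subsets of $Z$.
\end{lemma}

\nib{Proof.}
For $v \in V$ let $L_v = \{Q \in \binom{Z}{q}: v \in N(Q)\}$. The average
density of $L_v$ in $\binom{Z}{q}$ is at least $1/3$, so at least $n/6$ of
these $q$-graphs have density at least $1/6$. Each of them contains a complete
$q$-partite $q$-graph with parts of size $k$. There are at most $(q+1)^{|Z|}$
possibilities for the parts, so some choice $(X_1,\ldots,X_q)$ occurs for at
least $\frac{n}{6}(q+1)^{-|Z|} \ge m$ vertices $v$. Let $X_0$ consist of $m$
of them. \qed

\subsection{The extremal choice}

\begin{lemma} \label{small}
Suppose $n$ is sufficiently large in terms of $q$, and $H$ is $PG_2(q)$-free
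with $\delta_q(H) \ge n/3$. Then some set $X$ of $q^2$ vertices has
$|\Gamma(X)| \le n/2$.
\end{lemma}

\nib{Proof.}
Put $k_1=q^2$ and $k_{i+1}=K(k_i)$ for $1 \le i < q$. Let $s_i$ be the minimum
of $|\Gamma(Z)|$ over sets $Z$ of size $k_i$. Then $s_1 \le \cdots \le s_q$,
and we can choose $i<q$ so that the gap $g = s_{i+1}-s_i$ satisfies
$(q-1)g \le s_q-s_1$. Take $Z$ with $|Z|=k_{i+1}$ and $|\Gamma(Z)|=s_{i+1}$,
and let $(X_0,\ldots,X_q)$ be given by Lemma \ref{qstep} with $k=k_i$ and
$m=k_q$.

For $1 \le j \le q$ the set $\Gamma(X_j)$ lies in $\Gamma(Z)$ and has size at
least $s_i$, so it omits at most $g$ vertices of $\Gamma(Z)$. Hence
$$|\Gamma(X_1) \cap \cdots \cap \Gamma(X_q)| \ge |\Gamma(X_1)| - (q-1)g
\ge 2s_1 - s_q.$$
By Lemma \ref{embed}(i) this intersection is disjoint from $\Gamma(X_0)$,
which has size at least $s_q$. Therefore $2s_1 \le n$. \qed

\subsection{Stability}

\nib{Proof of Theorem \ref{planes}.}
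We may assume $b(b+1)t<n$, as otherwise we can delete every vertex. Since
$b \ge 6$ we have $t \le bt < n/7$, so $\delta_q(H) \ge n/3$. Take $X$ from
Lemma \ref{small} and let $A=\Lambda(X)$. Each of the $b$ sets $N(Q)$ with
$Q \in \binom{X}{q}$ has size at least $n/2-t$, and so omits at most $t$
vertices of $\Gamma(X)$. Thus
$$|A| \ge (n/2-t)-(b-1)t = n/2-bt \ge q^2.$$
By Lemma \ref{embed}(ii), $A$ is independent.

Now choose $X' \sub A$ of size $q^2$ and let $B=\Lambda(X')$, which is also
independent. Each of the $b$ sets $N(Q)$ with $Q \in \binom{X'}{q}$ lies in
$V \sm A$, and omits at most $(n/2+bt)-(n/2-t) = (b+1)t$ of its vertices.
So $A$ and $B$ are disjoint independent sets that cover all but at most
$b(b+1)t$ vertices. \qed

\section{Further directions}

We chose the constants in Lemma \ref{step} to keep the arithmetic easy, and
the bound $300000$ is not optimised. Some lower bound on $n$ is needed in
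Theorem \ref{fano}, as the complete $3$-graph on $6$ vertices shows. It would
be interesting to find the exact range of validity, as was done for the
Tur\'an problem in \cite{BR}.

Keevash \cite{K} also obtained finer results for $PG_2(3)$ and $PG_2(4)$ by
analysing blocking sets, and we have not reproved these. His result for
$PG_2(4)$ uses a stability theorem that tolerates a few $q$-sets of low degree
and a few copies of the plane. Since $\Gamma(Z)$ is sensitive to individual
edges, our argument would have to be modified to work in that setting.

In higher dimensions, Keevash and Zhao \cite{KZ} showed that
$\ex_q(n,PG_m(q)) \le (1-1/m+o(1))n$; see Fang and Chen \cite{FC} for recent
lower bounds. It is suggested in \cite{K} that $PG_m(q)$-free hypergraphs
approaching this bound should be approximately $m$-partite. One may ask
whether a suitable extremal choice would prove this.

\end{document}
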